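\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Global Attraction for the\\ Extended Greedy Primal-Dual Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fluid trajectories of the extended greedy primal-dual (EGPD) algorithm, which Nazari and Stolyar introduced to control dynamic matching systems. Their main theorem says that these trajectories approach the set of primal-dual optimal pairs, uniformly over compact sets of initial states, and that the queues converge to a single dual solution.

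We give a short and complete proof, based on one differential inequality indexed by a multiplier. Used with optimal multipliers, the inequality shows that the queues converge. Used with arbitrary multipliers, it then shows that the average rates become feasible and optimal. The proof also gives more: the strict drift assumption of the original theorem can be replaced by feasibility of the underlying optimization problem.
\end{abstract}

\section{Introduction}

We consider a controlled queueing network in which some queues are non-negative and the others may take either sign. The goal is to maximize a concave function of the long-term average rates while keeping the queues stable. Queues of either sign arise in dynamic matching, where a negative value records items that have been committed to a matching but have not yet arrived.

For non-negative queues, the problem is solved by the greedy primal-dual (GPD) algorithm of Stolyar \cite{S05}. Nazari and Stolyar \cite{NS} allowed both kinds of queues and called the resulting algorithm EGPD. Its asymptotic optimality is expressed by a global attraction theorem for the fluid trajectories \cite[Theorem 10]{NS}. Paper \cite{NS} proves one part of this theorem, convergence of the average rates, for a strictly concave utility and an initial point in the rate region. For the rest it refers to an extension of all steps of the proof of \cite[Theorem 2]{S05}, which it omits because of its length. The general case matters, since total matching reward is a linear utility. We know of no other proof of the full theorem. (Our description of the proof in \cite{S05} follows the account in \cite{NS}.)

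Related algorithms have been analyzed by elementary methods. Valls and Leith \cite{VL} and Wei and Neely \cite{WN} obtain discrete-time bounds for time averages, when the gradient of the objective is Lipschitz. These bounds do not give convergence of the fluid trajectory itself. Mathieu \cite{M} uses the signed queues of EGPD to study stability of matching on hypergraphs.

In this paper we prove the full theorem, without using any result of \cite{NS} or \cite{S05}. The argument differs from the one printed in \cite{NS} in three ways.
\begin{enumerate}[label=(\roman*),font=\itshape]
\item We compare the greedy control with a maximizer of the Lagrangian at the \emph{current} queue vector, instead of with a primal optimum. The dual gap then appears in the drift of the Lyapunov function.
\item We treat the queues \emph{first}. The drift inequality, summed over finitely many dual solutions, shows that the queues are uniformly Cauchy.
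\item We use the same inequality for \emph{every} multiplier, optimal or not. Once the queues converge, this gives primal feasibility and optimality together.
\end{enumerate}
No separate arguments are needed for boundedness of the queues, for uniformity, or for utilities that are not strictly concave. We use no complementary slackness, no invariance principle, and no limits of sequences of trajectories.

Several ingredients are borrowed. Up to sign, a constant and an exponentially small term, our Lyapunov functions $F_0$ and $F_y$ (for a dual solution $y$) are the functions $F$ and $F^*$ of \cite{S05,NS}. A discrete drift inequality for $F_0$ is used in \cite{WN}. Deducing convergence from monotonicity with respect to each solution is the idea of Opial's lemma \cite{O}. Testing a gap inequality against arbitrary multipliers is standard for saddle-point methods (see, e.g., \cite{CP}). Luo \cite{L} studies a gradient flow whose multiplier is driven by $x+x'$, as it is here, and obtains feasibility from the resulting linear differential equation.

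Section~\ref{sec-notation} fixes notation, and Section~\ref{sec-model} describes the model and its trajectories. The theorem and its proof are in Section~\ref{sec-main}. Section~\ref{sec-disc} discusses the assumptions, and Section~\ref{sec-conc} concludes.

\section{Basic Notation}\label{sec-notation}

We write $\R_+$ and $\R_-$ for the non-negative and non-positive reals, $x\cdot y$ for the scalar product, $\|x\|$ for the Euclidean norm, and $\conv$ for the convex hull. The distance from a point $x$ to a set $S$ is $\rho(x,S)$, and $f(t)\to S$ stands for $\rho(f(t),S)\to0$. For real $\xi$, put $[\xi]^+_\gamma=\xi$ when $\gamma>0$, and $[\xi]^+_0=\max\{\xi,0\}$. Absolute continuity is understood on bounded intervals, and \emph{a.e.} refers to Lebesgue measure.

\section{The Network Model and EGPD-Trajectories}\label{sec-model}

The definitions in this section are those of \cite[Section 4]{NS}.

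\subsection{The Model and Its Rate Region}

There are $N=N_1+N_2$ nodes. The first $N_1$ form the set $\mathcal N^c$ of \emph{constrained} nodes, whose queues are non-negative. The others form the set $\mathcal N^f$ of \emph{free} nodes, whose queues have any sign. Either set may be empty. Each control $k$ in a finite set $K$ has a vector $\bar b(k)\in\R^N$ of mean nominal queue increments (arrivals minus offered service). The \emph{rate region} is the polytope
\[
V=\conv\{\bar b(k):k\in K\}.
\]
The \emph{utility} $H$ is concave and continuously differentiable on an open convex set $\tilde V\supseteq V$.

\subsection{Underlying Optimization Problem}

Define the cones of queue vectors and of admissible drifts,
\[
Y=\R_+^{N_1}\times\R^{N_2},\qquad C=\R_-^{N_1}\times\{0\}^{N_2}.
\]
They are polar to each other: a vector belongs to one of them if and only if its scalar product with every vector of the other is non-positive. The primal and dual problems are
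\begin{equation}\label{eq-problems}
\max_{v\in V\cap C}H(v)\qquad\text{and}\qquad\min_{y\in Y}D(y),
\end{equation}
where
\[
L(v,y)=H(v)-y\cdot v,\qquad D(y)=\max_{v\in V}L(v,y).
\]
Their solution sets are $V^*$ and $Q^*$, and $h^*$ is the primal optimal value. Since $V$ is compact, $D$ is continuous.

\begin{assumption}\label{as-feas}
The set $V\cap C$ is non-empty.
\end{assumption}

\begin{assumption}\label{as-strict}
For each $\bar{\mathcal N}^f\subseteq\mathcal N^f$, some $v\in V$ has strictly positive coordinates on $\bar{\mathcal N}^f$ and strictly negative coordinates at all other nodes.
\end{assumption}

The theorem in \cite{NS} is stated under Assumption~\ref{as-strict}. We will need only Assumption~\ref{as-feas}, which is weaker (Lemma~\ref{lem-dual}).

\subsection{EGPD Algorithm and Its Trajectories}

Given a small $\beta>0$, EGPD chooses in each time slot a control maximizing $[\nabla H(X)-\beta Q]\cdot\bar b(k)$. Here $Q$ is the queue vector, and $X$ is the running average of the nominal increments, with weight $\beta$ on the latest one. Its fluid limits as $\beta\downarrow0$ are described in \cite[Section 4.5]{NS} by the following definition, which is all that we use.

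An \emph{EGPD-trajectory} is a pair of absolutely continuous functions $x:\R_+\to\tilde V$ and $q:\R_+\to Y$ such that, for almost all $t$,
\begin{gather}
x'(t)=v(t)-x(t),\qquad v(t)\in\argmax_{v\in V}\,[\nabla H(x(t))-q(t)]\cdot v,\label{eq-x}\\
q_n'(t)=[v_n(t)]^+_{q_n(t)}\ \ (n\in\mathcal N^c),\qquad q_n'(t)=v_n(t)\ \ (n\in\mathcal N^f).\label{eq-q}
\end{gather}

\section{Global Attraction Result}\label{sec-main}

\begin{theorem}\label{thm-main}
Suppose that Assumption~\ref{as-feas} holds; this is the case, in particular, under Assumption~\ref{as-strict}.
\begin{enumerate}[label=(\roman*),font=\itshape]
\item Every EGPD-trajectory satisfies $x(t)\to V^*$ and $q(t)\to q^*$ as $t\to\infty$, where $q^*\in Q^*$ may depend on the trajectory.
\item Let $V^\Box\subset\tilde V$ and $Q^\Box\subset Y$ be compact. Both convergences in (i) are uniform over the EGPD-trajectories with $(x(0),q(0))\in V^\Box\times Q^\Box$. In particular, $(x(t),q(t))\to V^*\times Q^*$ uniformly over these trajectories.
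\end{enumerate}
\end{theorem}

We begin with a standard fact of convex duality, proved here for completeness.

\begin{lemma}\label{lem-dual}
Assumption~\ref{as-strict} implies Assumption~\ref{as-feas}. Under Assumption~\ref{as-feas}, the \emph{dual gap} $d(y)=D(y)-h^*$ is non-negative on $Y$, and $Q^*=\{y\in Y:d(y)=0\}$ is non-empty and closed.
\end{lemma}

\begin{proof}
If $V\cap C$ is empty, then strict separation of the compact convex set $V$ from the closed convex cone $C$ gives $y\in Y$ with $y\cdot v>0$ for all $v\in V$. But Assumption~\ref{as-strict}, applied to $\bar{\mathcal N}^f=\{n:y_n<0\}$, gives $v\in V$ with $y\cdot v\le0$. This proves the first claim.

Now take $v^*\in V^*$ and put $g=\nabla H(v^*)$. For $y\in Y$ we have $D(y)\ge H(v^*)-y\cdot v^*\ge h^*$. By first-order optimality, $v^*$ maximizes $g\cdot v$ over $V\cap C$. This is a linear program in the weights of the points $\bar b(k)$, and its dual is to minimize $\max_k(g-y)\cdot\bar b(k)$ over $y\in Y$. By linear programming duality, some $y\in Y$ satisfies $(g-y)\cdot v\le g\cdot v^*$ for all $v\in V$. Concavity then gives
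\[
L(v,y)\le H(v^*)+g\cdot(v-v^*)-y\cdot v\le h^*,\qquad v\in V,
\]
so $d(y)=0$. Closedness follows from continuity of $d$.
\end{proof}

For the rest of the section, fix $V^\Box$ and $Q^\Box$, and let $\cT$ be the family of trajectories starting in $V^\Box\times Q^\Box$. The word ``uniformly'' refers to $\cT$, and the constants $\Delta$, $c_y$, $M_y$ below do not depend on the trajectory.

Let $W=\conv(V\cup V^\Box)$, a compact subset of $\tilde V$, and let $\Delta$ be its diameter. By \eqref{eq-x},
\[
x(t)=e^{-t}x(0)+\int_0^te^{s-t}v(s)\,ds
\]
is a convex combination of $x(0)$, with weight $e^{-t}$, and a point of $V$. Hence
\begin{equation}\label{eq-near}
x(t)\in W,\qquad\rho(x(t),V)\le\Delta e^{-t}.
\end{equation}
For each $y\in Y$, the function $L(\cdot,y)$ is Lipschitz on $W$. So there is $c_y\ge0$ with $L(x(t),y)\le D(y)+c_ye^{-t}$ for all $t$. Define the absolutely continuous functions
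\[
A_y(t)=h^*-L(x(t),y)+c_ye^{-t},\qquad F_y(t)=A_y(t)+\tfrac12\|q(t)-y\|^2 .
\]
The choice of $c_y$ ensures that
\begin{equation}\label{eq-pos}
A_y(t)\ge0\quad\text{for all }y\in Q^*,\ t\ge0.
\end{equation}
By compactness of $V^\Box\times Q^\Box$, we have $|F_y(0)|\le M_y$ for some constant $M_y$.

\begin{lemma}\label{lem-key}
For every $y\in Y$ and every trajectory in $\cT$,
\begin{equation}\label{eq-key}
F_y'(t)\le-A_y(t)-d(q(t))\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
We omit the argument $t$. By \eqref{eq-q}, $q_n'\ne v_n$ is possible only at a constrained node with $q_n=0$, and there $q_n'>v_n$ and $q_n-y_n\le0$. Therefore $(q-y)\cdot q'\le(q-y)\cdot v$. Choose $w\in V$ with $L(w,q)=D(q)$. Using in turn the inequality just proved, the maximality of $v$ in \eqref{eq-x}, and the concavity of $H$, we obtain
\begin{align*}
F_y'+c_ye^{-t}&=-[\nabla H(x)-y]\cdot(v-x)+(q-y)\cdot q'\\
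&\le[\nabla H(x)-y]\cdot x-[\nabla H(x)-q]\cdot v\\
&\le[\nabla H(x)-y]\cdot x-[\nabla H(x)-q]\cdot w\\
&\le H(x)-H(w)-y\cdot x+q\cdot w\\
&=L(x,y)-D(q).
\end{align*}
This is \eqref{eq-key}.
\end{proof}

\begin{lemma}\label{lem-queues}
The queues $q(t)$ are uniformly bounded. Along each trajectory in $\cT$ they converge to a point $q^*\in Q^*$, and $\|q(t)-q^*\|\to0$ uniformly.
\end{lemma}

\begin{proof}
Let $y\in Q^*$. By \eqref{eq-pos}, \eqref{eq-key} and $d\ge0$, the function $F_y$ is non-negative and non-increasing, and
\begin{equation}\label{eq-fejer}
\tfrac12\|q(t)-y\|^2\le F_y(s)\quad(s\le t),\qquad\qquad\int_0^\infty\big[A_y(t)+d(q(t))\big]\,dt\le M_y .
\end{equation}
The first bound, with $s=0$ and one fixed $y\in Q^*$, shows that there is a compact set $B\subset Y$ containing this $y$ and all values $q(t)$ of all trajectories in $\cT$.

Fix $\epsilon>0$, and cover $Q^*\cap B$ by open balls of radius $\epsilon$ with centers in a finite set $P\subset Q^*$. The uncovered part of $B$ is compact, and $d$ is continuous and positive on it. So there is $\eta\in(0,\epsilon^2/2]$ such that every $z\in B$ with $d(z)<\eta$ lies in one of the balls. Put $T=1+\eta^{-1}\sum_{y\in P}M_y$, which does not depend on the trajectory.

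Summing the second bound in \eqref{eq-fejer} over $P$, we see that each trajectory has a time $s\le T$ at which
\[
\sum_{y\in P}\big[A_y(s)+d(q(s))\big]<\eta .
\]
All terms are non-negative. Hence $d(q(s))<\eta$, so $\|q(s)-y\|<\epsilon$ for some $y\in P$. For this $y$ we also have $A_y(s)<\eta$, and thus $F_y(s)<\epsilon^2$. The first bound in \eqref{eq-fejer} now gives
\[
\|q(t)-y\|<2\epsilon\qquad\text{for all }t\ge T.
\]
Since $\epsilon$ is arbitrary, $q(t)$ is Cauchy as $t\to\infty$, and its limit $q^*$ lies in the closed set $Q^*$. Moreover, $\|q(t)-q^*\|\le4\epsilon$ for $t\ge T$, on every trajectory in $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (i) is part (ii) with one-point sets $V^\Box$ and $Q^\Box$. In view of Lemma~\ref{lem-queues}, it remains to show that $x(t)\to V^*$ uniformly.

Fix any $y\in Y$. By Lemma~\ref{lem-queues}, the function
\[
f(t)=\tfrac12\|q(t)-y\|^2-\tfrac12\|q^*-y\|^2
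\]
is uniformly bounded and tends to $0$ uniformly. The function $u=A_y+f$ differs from $F_y$ by a constant, so \eqref{eq-key} gives $u'\le-A_y=f-u$, that is, $(e^tu)'\le e^tf$ a.e. Integrating,
\begin{equation}\label{eq-filter}
h^*-L(x(t),y)\le A_y(t)\le e^{-t}u(0)+\int_0^te^{s-t}f(s)\,ds-f(t).
\end{equation}
Since $u(0)$ is uniformly bounded, the right-hand side tends to $0$ uniformly.

Let $\bar x$ be the limit of any convergent sequence $x^j(t_j)$, where $(x^j,q^j)\in\cT$ and $t_j\to\infty$. By \eqref{eq-near}, $\bar x\in V$. By \eqref{eq-filter},
\[
H(\bar x)-y\cdot\bar x\ge h^*\qquad\text{for every }y\in Y.
\]
Taking $y=0$ gives $H(\bar x)\ge h^*$. Replacing $y$ by $ry$ and letting $r\to\infty$ gives $y\cdot\bar x\le0$ for all $y\in Y$, so $\bar x\in C$. Thus every such limit $\bar x$ is in $V^*$. As all values $x(t)$ lie in the compact set $W$, it follows that $x(t)\to V^*$ uniformly.
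\end{proof}

\section{Discussion of the Assumptions}\label{sec-disc}

The remarks below are not needed for Theorem~\ref{thm-main}.

\begin{remark}\textbf{Feasibility is necessary.}
If Assumption~\ref{as-feas} fails, separation gives $y\in Y$ and $\delta>0$ with $y\cdot v\ge\delta$ on $V$. By \eqref{eq-q}, $(y\cdot q)'\ge y\cdot v\ge\delta$ a.e., so the queues are unbounded on every trajectory.
\end{remark}

\begin{remark}\textbf{Dependent queues.}
In bipartite matching with paired arrivals, the queues obey a linear relation and Assumption~\ref{as-strict} fails. In \cite[Section 3.6.2]{NS} this is handled by a change of coordinates. Theorem~\ref{thm-main} applies directly to any such system that is feasible, since $Q^*$ need not be bounded. It is a statement about fluid trajectories; we do not claim that feasibility alone makes the stochastic system positive recurrent.
\end{remark}

\begin{remark}\textbf{General rate regions.}
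That $V$ is a polytope was used only to find $y\in Y$ with $d(y)=0$. Under Assumption~\ref{as-strict} such a $y$ exists for any compact convex $V$, by the usual separation argument. The convex set
\[
\{(v-z,r):v\in V,\ z\in C,\ r\le H(v)\}
\]
has $(0,h^*)$ on its boundary. So there is $(y,\theta)\ne0$ with $\theta r-y\cdot(v-z)\le\theta h^*$ on this set, which forces $\theta\ge0$ and $y\in Y$. If $\theta=0$, then $y\ne0$ and $y\cdot v\ge0$ on $V$, contrary to Assumption~\ref{as-strict} for $\bar{\mathcal N}^f=\{n:y_n<0\}$. Hence $\theta>0$ and $d(y/\theta)=0$. Thus, under Assumption~\ref{as-strict}, the theorem holds for every compact convex $V$. The case $N_2=0$ is that of the GPD algorithm \cite{S05}.
\end{remark}

\section{Conclusions}\label{sec-conc}

The global attraction theorem for EGPD, including convergence of the queues and uniformity in the initial state, follows from the single inequality \eqref{eq-key}. Constrained and free nodes are treated together, and feasibility suffices. The time $T$ in Lemma~\ref{lem-queues} comes from a covering argument, and we have not tried to turn it into an explicit convergence rate.

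\end{document}
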